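# Exponential integrals in Thorin's class: dependent perpetuities and a characterization of the driving Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behme, Maejima, Matsui and Sakuma gave sufficient conditions for $\int_0^\infty e^{-\xi_{t-}}d\eta_t$ to be a generalized gamma convolution when $\xi$ or $\eta$ is a compound sum process. We extend their results to signed perpetuities with dependent coefficients. We then characterize the bivariate Lévy processes $(\xi,\eta)$ whose exponential integral lies in Thorin's class for every choice of drifts. This happens exactly when every linear combination of $\eta$ and the stochastic logarithm of $e^{-\xi}$ has completely monotone jumps.

## 1. Introduction and results

For a bivariate Lévy process $(\xi,\eta)$ put
$$V=\int_{(0,\infty)}e^{-\xi_{t-}}\,d\eta_t .$$

*Thorin's class* $\mathcal T$ is the weak closure of the laws of finite sums $\sum\beta_j\gamma_j$, where the $\gamma_j$ are independent gamma variables and $\beta_j\in\mathbb R$. Its members on $[0,\infty)$ are the generalized gamma convolutions (GGCs).

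The *Goldie–Steutel–Bondesson class* $\mathcal B\supsetneq\mathcal T$ consists of the infinitely divisible laws whose Lévy measure has a density that is a completely monotone function of $|x|$ on each half-line. Both classes are closed under convolution, affine maps and weak limits [1, 6]. We write $X\in\mathcal T$ if the law of $X$ is in $\mathcal T$, and similarly for other classes.

### Previous results

* If $\xi$ has no positive jumps, then $V$ is selfdecomposable (Bertoin, Lindner and Maller [5]). If $\xi_t=t$, then $V\in\mathcal T$ if and only if $\eta_1\in\mathcal B$ (Barndorff-Nielsen, Maejima and Sato [1]).
* Behme, Maejima, Matsui and Sakuma [4] showed that the perpetuity $\sum_k A_1\cdots A_{k-1}B_k$ is a GGC when $A$ and $B$ are independent, $B$ is a GGC, and $A$ has a hyperbolically completely monotone (HCM) density. This gives their Propositions 3.2, 3.11, 4.2 and 4.8. Their Theorem 3.13 allows dependence when $(\xi,\eta)$ is compound Poisson, $\eta$ is increasing and $\xi$ is a Poisson process. It says that $V$ is a GGC if $\eta_T$ is, where $T$ is the first jump time of $\xi$.
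* Bondesson [7] proved that products of independent GGCs are GGCs. Hence "HCM" can be weakened to "GGC" above; see Behme and Bondesson [2, §4.2].
* Bondesson [7, §9] raised the product problem for a non-symmetric factor in $\mathcal T$. Kloster [11] recently settled it for multipliers with an HCM density. He deduced the Thorin property for a class of exponential functionals, including the Pearson IV law.
* Mergny [15] proved that laws of Dirichlet means are stable under additive and Mellin convolution.

### New results

Let $\mathcal T_2^+$ be the weak closure of the laws of finite sums $\sum\gamma_j(\alpha_j,\beta_j)$ with $\alpha_j\ge0$ and $\beta_j\in\mathbb R$. This is the half-plane version of Thorin's class. It contains every independent pair $(A,B)$ with $A$ a GGC and $B\in\mathcal T$.

**Theorem A.** *If $(A,B)\in\mathcal T_2^+$, and $X\in\mathcal T$ is independent of $(A,B)$, then $AX+B\in\mathcal T$. Consequently:*

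1. *If $(A_k,B_k)\in\mathcal T_2^+$ are independent pairs and $\sum_kA_1\cdots A_{k-1}B_k$ converges in law, then its law is in $\mathcal T$.*
2. *Suppose $\xi$ is compound Poisson with first jump time $T$, and $V$ converges. If $(e^{-\xi_T},\eta_T)\in\mathcal T_2^+$, then $V\in\mathcal T$.*

Theorem 3.13 of [4] is the special case of part 2 in which $\xi_T=1$ and $\eta_T\ge0$. Part 1 contains the other results of [4] quoted above.

Taking $B=0$ extends Kloster's product theorem to all GGC multipliers. That case is closely related to [15], because Thorin laws are limits of Dirichlet means. The main novelty of Theorem A is that $A$ and $B$ may be dependent.

For independent $A\ge0$ and $B$, the hypothesis is also necessary for $X\mapsto AX+B$ to preserve $\mathcal T$. To see this, take $X=0$, and then take $X$ constant and large.

For the second theorem, let $U$ be the stochastic logarithm of $e^{-\xi}$, defined by $de^{-\xi_t}=e^{-\xi_{t-}}dU_t$. Then $Z=(U,\eta)$ is a Lévy process and $\Delta U=e^{-\Delta\xi}-1$. Assume
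$$E|\xi_1|<\infty,\qquad E\log^+|\eta_1|<\infty. \tag{1}$$
For $a>-E\xi_1$ and $b\in\mathbb R$, the integral
$$V_{a,b}=\int_{(0,\infty)}e^{-\xi_{t-}-at}\,d(\eta_t+bt)$$
then converges almost surely [9].

**Theorem B.** *For any bivariate Lévy process satisfying (1), the following are equivalent.*

* *(i) $V_{a,b}\in\mathcal T$ for all $a>-E\xi_1$ and all $b\in\mathbb R$.*
* *(ii) There are arbitrarily large $a$ such that $V_{a,b}\in\mathcal T$ for all $b\in\mathbb R$.*
* *(iii) $vU_1+\eta_1\in\mathcal B$ for all $v\in\mathbb R$.*

Theorem B assumes no independence, symmetry, positivity or finite activity. The result of [1] is the case of deterministic $\xi$. The quantifier over drifts is needed, since [4] has examples with two-sided jumps that are GGCs for one particular drift. We do not characterize the Thorin property for a single drift.

Letting $v\to\infty$ in (iii) gives $U_1\in\mathcal B$. We have $\Delta U>-1$, and a nonzero completely monotone function never vanishes. So $U_1\in\mathcal B$ is equivalent to
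$$\nu_\xi(dx)=e^{-x}k(e^{-x}-1)\mathbf 1_{\{x<0\}}\,dx\quad\text{with $k$ completely monotone}, \tag{2}$$
where $\nu_\xi$ is the Lévy measure of $\xi$. In particular, **(iii) implies that $U$ has no negative jumps.**

Condition (2) holds whenever $\xi$ has no positive jumps and has Lévy density $m(|x|)$ with $m$ completely monotone. In that case $k(y)=m(\log(1+y))/(1+y)$.

If $\xi$ and $\eta$ have no common jumps, the Lévy measures of $vU$ and $\eta$ add. This gives the following.

**Corollary C.** *Assume (1). If $\xi$ and $\eta$ have no common jumps, then (i) holds if and only if (2) holds and $\eta_1\in\mathcal B$. In particular, $\int_0^\infty e^{-\xi_t-at}dt$ is a GGC for every $a>-E\xi_1$ if and only if (2) holds.*

**Example.** The stationary squared volatility of the COGARCH(1,1) model [12] is a multiple of $\int_0^\infty e^{-\xi_t}dt$, with $U_t=-ct+\phi\sum_{s\le t}(\Delta L_s)^2$. If $L$ has Lévy density $\ell$, its squared jumps have Lévy density $(\ell(\sqrt y)+\ell(-\sqrt y))/(2\sqrt y)$. This is completely monotone if $L_1\in\mathcal B$, or if $L$ is compound Poisson with centred normal jumps. In these cases the stationary law is a GGC whenever it exists.

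## 2. Pick functions

Let $\mathbb H=\{u:\operatorname{Im}u>0\}$. A *Pick function* is a holomorphic function $g$ on $\mathbb H$ with $\operatorname{Im}g\ge0$. Equivalently,
$$g(u)=\beta+\sigma u+\int_{\mathbb R}\Big(\frac1{p-u}-\frac p{1+p^2}\Big)\mu(dp),$$
where $\beta\in\mathbb R$, $\sigma\ge0$, and $\mu\ge0$ integrates $(1+p^2)^{-1}$. This representation gives
$$|g(u)|\le3|g(i)|\,\frac{1+|u|^2}{\operatorname{Im}u},\qquad \lim_{t\downarrow0}it\,g(it)=-\mu(\{0\}). \tag{3}$$

We use the following standard facts.

* A sequence of Pick functions that is bounded at $i$ has a locally uniformly convergent subsequence.
* Pick functions that converge pointwise on $i(0,\infty)$ converge locally uniformly to a Pick function.
* Finite sums $\sum k_j/(p_j-u)$ with $k_j>0$ and $p_j\in\mathbb R$ are dense among Pick functions.
* A Pick function $g\not\equiv0$ has no zeros, and $-1/g$ is Pick.

The two classes have the following known descriptions.

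**(T)** (Thorin's representation [6, Ch. 7].) The characteristic functions of laws in $\mathcal T$ are exactly the solutions of
$$\varphi'(t)=i\,g(it)\varphi(t)\quad(t>0),\qquad\varphi(0+)=1,$$
where $g$ is Pick and $\int_0^1\operatorname{Im}g(it)\,dt<\infty$. The last condition is Thorin's condition $\int\log(1+p^{-2})\mu(dp)<\infty$. It is automatic if $\varphi$ is already known to be a characteristic function, since $(\log|\varphi|)'=-\operatorname{Im}g(it)$.

**(B)** (Rogers [17]; see Kwaśnicki [13].) An infinitely divisible $X$ is in $\mathcal B$ if and only if $\log Ee^{itX}=it\,r(it)$ for $t>0$, with $r$ Pick. The coefficient $\sigma$ of $r$ is half the Gaussian variance of $X$.

## 3. Proof of Theorem A

We show that certain averages with complex weights preserve the upper half-plane. This is modelled on the Lieb–Sokal lemma for stable polynomials [14], with negative powers in place of polynomials.

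**Lemma 1.** *Let $W$ be holomorphic and zero-free on $\mathbb H$, with $W'/W$ Pick and $W(z)=O(|z|^{-4})$ as $|z|\to\infty$. For a Pick function $h$ put*
$$\Phi_h(z)=i\int_0^\infty (Wh)(z+iy)\,dy.$$
*Then $\Phi_1$ is zero-free, and $\Phi_1'/\Phi_1$ and $\Phi_h/\Phi_1$ are Pick.*

*Proof.* By (3), $Wh=O(|z|^{-2})$ on each half-plane $\operatorname{Im}z\ge y_0>0$. Hence $\Phi_h'=-Wh$, and $\Phi_h(z)\to0$ as $|z|\to\infty$ in such a half-plane.

Fix $z\in\mathbb H$ and apply (T) to $g(u)=(W'/W)(z+u)$. It shows that $y\mapsto W(z+iy)/W(z)$ is the restriction to $y\ge0$ of a characteristic function. This function is integrable, so the law has a continuous density $f_z$. Put $m=\Phi_1/W$. Fourier inversion gives
$$\operatorname{Im}m(z)=\operatorname{Re}\int_0^\infty\frac{W(z+iy)}{W(z)}\,dy=\pi f_z(0)\ge0 .$$
Thus $m$ is Pick, and $m\not\equiv0$ because $\Phi_1'=-W$. So $\Phi_1$ is zero-free and $\Phi_1'/\Phi_1=-1/m$ is Pick.

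Now solve $\zeta'(s)=m(\zeta(s))$ with $\zeta(0)=z$. Then $\operatorname{Im}\zeta$ is nondecreasing, and
$$\Phi_1(\zeta(s))=e^{-s}\Phi_1(z).$$
The solution cannot escape to infinity in finite time, because $\Phi_1$ tends to $0$ there. As $s\to\infty$ it does tend to infinity, because $\Phi_1$ is zero-free. Therefore $\Phi_h(\zeta(s))\to0$. Since $\frac d{ds}\Phi_h(\zeta)=-h(\zeta)\Phi_1(\zeta)$, we obtain
$$\frac{\Phi_h(z)}{\Phi_1(z)}=\lim_{s\to\infty}\int_0^se^{-r}h(\zeta(r))\,dr .$$
The right side has nonnegative imaginary part. ∎

Let $\mathcal D$ be the set of finite sums of independent variables, each with density proportional to
$$|x|^{k-1}|x+p|^{-n}\mathbf 1_{\{px>0\}},\qquad p\in\mathbb R\setminus\{0\},\quad 0<k\le1,\quad n\ge4. \tag{4}$$
These variables have finite variance. With $p=n\beta$ and $n\to\infty$, the law (4) tends to that of $\beta\gamma$, where $\gamma$ is a standard gamma variable of shape $k$. Every gamma variable is a sum of independent ones of shape at most $1$. Hence every law in $\mathcal T$ is a weak limit of laws from $\mathcal D$.

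**Lemma 2.** *Let $F$ be bounded, holomorphic and zero-free on $\mathbb H$. Let $F'/F$ and $h$ be Pick, and let $S\in\mathcal D$. Then $G(z)=EF(z+S)$ is bounded and zero-free on $\mathbb H$, and both $G'/G$ and $E[(Fh)(z+S)]/G(z)$ are Pick.*

*Proof.* The expectations exist and are holomorphic by (3). The conclusion reproduces the hypotheses, so by induction we may assume that $S$ has density (4).

Fix $z\in\mathbb H$. Apply Lemma 1 to
$$W(\zeta)=\zeta^{k-1}(\zeta+p)^{-n}F(z+\zeta)$$
and to the Pick function $\tilde h=h(z+\cdot)$. Here $W'/W$ is Pick because $k\le1$.

Let $\zeta\to0$ along the imaginary axis, and rotate the contour of integration onto the half-line $\{px>0\}$. On that half-line $x^{k-1}(x+p)^{-n}$ has constant argument. Hence
$$\Phi_{\tilde h}(0)=C\,E[(Fh)(z+S)],\qquad \Phi_1(0)=C\,G(z),$$
with the same constant $C\ne0$.

Since $\Phi_1'/\Phi_1$ is Pick, $|\Phi_1(iy)|$ is nonincreasing in $y$. So $G(z)\ne0$. Lemma 1 now shows that $E[(Fh)(z+S)]/G(z)$ has nonnegative imaginary part. The choice $h=F'/F$ gives the assertion on $G'/G$. ∎

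**Proof of Theorem A.** By weak closure we may assume that $X\in\mathcal D$ and $(A,B)=\sum_j\gamma_j(\alpha_j,\beta_j)$, where $\gamma_j$ has shape $k_j$ and rate $1$.

Fix $u\in\mathbb H$. For $v\in\overline{\mathbb H}$ put $w_j=\alpha_jv+\beta_j\in\overline{\mathbb H}$, and define
$$F_u(v)=\prod_j(1-uw_j)^{-k_j},\qquad h_u(v)=\partial_u\log F_u(v)=\sum_j\frac{k_jw_j}{1-uw_j}.$$
We have $1-uw_j=(-u)(w_j-1/u)$ with $w_j-1/u\in\mathbb H$. Thus $1-uw_j\notin(-\infty,0]$, so principal powers can be used, and $|1-uw_j|\ge\operatorname{Im}u/|u|$. Hence $F_u$ and $h_u$ are continuous and bounded on $\overline{\mathbb H}$, locally uniformly in $u$.

As functions of $v$, both
$$\frac{F_u'(v)}{F_u(v)}=-\sum_j\frac{k_j\alpha_j}{w_j-1/u}\qquad\text{and}\qquad h_u(v)=\sum_{j:\,w_j\ne0}\frac{k_j}{1/w_j-u}$$
are Pick.

Put $L(u)=EF_u(X)$. This function is holomorphic, with $L'(u)=E[(F_uh_u)(X)]$. Apply Lemma 2 at $z=iy$ and let $y\downarrow0$. Since $|G(iy)|$ is nonincreasing in $y$, we get $L(u)\ne0$. We also get $\operatorname{Im}(L'/L)(u)\ge0$. Finally $L(it)=Ee^{it(AX+B)}$, so (T) gives $AX+B\in\mathcal T$.

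For part 1, write the partial sums as $B_1+A_1(B_2+A_2(\cdots))$, and use induction and weak closure. For part 2, split $V$ at the jump times of $\xi$. By the strong Markov property, $V$ is the perpetuity generated by independent copies of $(e^{-\xi_T},\eta_T)$. ∎

## 4. Theorem B: (iii) implies (i)

Call a Lévy process $Z=(U,\eta)$ *admissible* if $U$ has no negative jumps, $E\log^+|Z_1|<\infty$, and the associated $\xi$ satisfies $E\xi_1>0$. When $U$ has no negative jumps, this moment condition is equivalent to (1), by [18, Thm 25.3]. Write $V(Z)$ for the exponential integral.

Condition (iii) does not depend on the drifts. So it suffices to prove the following.

**Proposition 3.** *If $Z$ is admissible and satisfies (iii), then $V(Z)\in\mathcal T$.*

We first treat compound Poisson processes by a contraction argument. We then approximate a general $Z$ by such processes while preserving (iii).

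For $\operatorname{Re}z\le0$ and real $t$, let $\kappa(z,it)=\log Ee^{zU_1+it\eta_1}$ be the Lévy–Khintchine exponent. As a function of $z$ it is continuous, holomorphic in $\operatorname{Re}z<0$, and $O(1+|z|^2)$. By (iii) and (B), for each $x\in\mathbb R$ there is a Pick function $R(x,\cdot)$ with
$$R(x,it)=\frac{\kappa(itx,it)}{it},\qquad t>0 .$$
By Section 2, $R$ is continuous on $\mathbb R\times\mathbb H$, and $|R(x,u)|\le C(1+x^2)$ locally uniformly in $u$.

### 4.1 Two auxiliary lemmas

**Lemma 4.** *Let $f(x,u)$ be continuous on $\mathbb R\times\mathbb H$, holomorphic in $u$, and bounded in $x$ locally uniformly in $u$. Suppose that each $f(\cdot,it)$ has a bounded continuous extension to $\overline{\mathbb H}$ that is holomorphic in $\mathbb H$. Then the Poisson integral $\tilde f(v,u)$ of $f$ in the first variable is holomorphic on $\mathbb H^2$, and it equals that extension when $u=it$.*

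*Proof.* The last assertion is Poisson's formula. The functions $\tilde f$ and $\partial\tilde f/\partial\bar v$ are smooth, and holomorphic in $u$. The second vanishes for $u\in i(0,\infty)$, hence everywhere. ∎

Write $Z^n\Rightarrow Z$ if $Z^n_1\to Z_1$ in law and the variables $\log^+|Z_1^n|$ are uniformly integrable.

**Lemma 5.** *Let $Z$ be admissible. Let $Z^n=(U^n,\eta^n)$ be Lévy processes such that $U^n$ has no negative jumps and $Z^n\Rightarrow Z$. Then $Z^n$ is admissible for large $n$, and $V(Z^n)\to V(Z)$ in law.*

*Proof.* The Lévy triplets converge in the sense of [18, Thm 8.7]. Let $\nu_n$ be the Lévy measure of $Z^n$.

Split $Z^n_1$ into the sum of its jumps of size greater than $1$ and an independent remainder. The remainders are tight and the jump rates are bounded. Considering the event of exactly one large jump gives
$$\nu_n(|z|>r)\le C\,P(|Z_1^n|>r-C),\qquad r\ge1,$$
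with $C$ independent of $n$. Hence
$$\lim_{K\to\infty}\sup_n\int_{|z|>K}\log|z|\,\nu_n(dz)=0. \tag{5}$$

By Itô's formula, the triplet of $(\xi^n,\eta^n)$ arises from that of $Z^n$ through the smooth change of variables $(x,y)\mapsto(-\log(1+x),y)$. So these triplets converge too, and $(\xi^n,\eta^n)\to(\xi,\eta)$ in Skorokhod space. The integrators $\eta^n$ have bounded triplets, so they are predictably uniformly tight. By the stability theorem for stochastic integrals [10, Thm VI.6.22], the integrals over $(0,m]$ converge in law for each $m\in\mathbb N$.

It remains to bound the tails uniformly in $n$. The variables $\sup_{t\le1}|\xi^n_t|$ are uniformly integrable. Indeed, the large jumps contribute uniformly little in $L^1$ by (5), and the rest is bounded in $L^2$. In particular $E\xi^n_1\to E\xi_1=:4\delta>0$. Discarding finitely many $n$, we may assume $E\xi_1^n\ge3\delta$.

The integral over $(m,\infty)$ equals $\sum_{j\ge m}e^{-\xi_j^n}I_j^n$, where each $I^n_j$ has the law of $I^n=\int_{(0,1]}e^{-\xi^n_{t-}}d\eta^n_t$. The strong law of large numbers holds uniformly over uniformly integrable families (Chung [8]). Therefore
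$$\sup_nP(\xi_j^n<2\delta j\text{ for some }j\ge m)\to0\qquad(m\to\infty).$$

Next, truncate both the integrand and the jumps of $\eta^n$ at $r\ge1$. The truncated integral has second moment at most $Cr^4$, so
$$P(|I^n|>r^3)\le P\Big(\sup_{t\le1}|\xi_t^n|>\log r\Big)+\nu_n(|z|>r)+Cr^{-2}.$$
Taking $r=e^{\delta j/3}$ gives $\sup_n\sum_{j\ge m}P(|I^n|>e^{\delta j})\to0$.

Thus, outside an event of uniformly small probability, the tail is at most $\sum_{j\ge m}e^{-\delta j}$ in modulus. ∎

### 4.2 The compound Poisson case

**Lemma 6.** *Proposition 3 holds if $Z_t+(ct,0)$ is a compound Poisson process for some $c>0$.*

*Proof.* Let $\lambda$ be the jump rate and let $(X,Y)$ be a generic jump, so that $X\ge0$. The condition $E\xi_1>0$ reads
$$\varrho:=\frac\lambda cE\log(1+X)<1 .$$
Let $\mathcal E$ be the set of bounded continuous $\psi:(0,\infty)\to\mathbb C$ with $\operatorname{Re}\psi\le0$. Define
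$$(\mathcal K\psi)(t)=\frac\lambda c\,E\Big[\exp\Big(itY+\int_t^{t(1+X)}\psi(s)\frac{ds}s\Big)-1\Big].$$
The exponential is $1$-Lipschitz on the left half-plane. So $\mathcal K$ maps $\mathcal E$ into itself and is a contraction in the supremum norm, with constant $\varrho$.

*The fixed point.* Let $\varphi$ be the characteristic function of $V$. Stopping when $\xi$ first hits a level $r>0$ gives $V=I+e^{-r}V'$, where $V'$ is a copy of $V$ independent of $I$. So $V$ is selfdecomposable, as in [5]. Hence $\varphi$ has no zeros and $|\varphi|$ is nonincreasing on $(0,\infty)$.

Stopping instead at the first jump time $\tau$ gives $V=e^{-c\tau}(Y+(1+X)V')$. Therefore
$$\varphi(t)=\frac\lambda c\,t^{-\lambda/c}\int_0^ts^{\lambda/c-1}E\big[e^{isY}\varphi(s(1+X))\big]\,ds .$$
So $\varphi$ is $C^1$ on $(0,\infty)$, and
$$\psi_V(t):=\frac{t\varphi'(t)}{\varphi(t)}=\frac\lambda c\,E\Big[e^{itY}\frac{\varphi(t(1+X))}{\varphi(t)}-1\Big].$$
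It follows that $\psi_V\in\mathcal E$ and $\mathcal K\psi_V=\psi_V$.

*An invariant set.* Let $\mathcal C$ consist of those $\psi\in\mathcal E$ of the form $\psi(t)=it\,g(it)$ with $g$ Pick. This set is closed and contains $0$. If $\mathcal K\mathcal C\subset\mathcal C$, then $\psi_V\in\mathcal C$, and (T) finishes the proof.

By density and dominated convergence, it suffices to show $\mathcal K\psi\in\mathcal C$ when $g(u)=\sum_jk_j/(p_j-u)$. Take independent standard gamma variables $\gamma_j$ of shapes $k_j$, independent of $(X,Y)$. Define the random Pick function
$$\Gamma(u)=\sum_j\frac{\gamma_j}{p_j-u}.$$
This is a complex version of the gamma representation of an exponentially tilted GGC, used for example in [19]. For $x\ge0$,
$$\exp\int_t^{t(1+x)}\psi(s)\frac{ds}s=\prod_j\Big(1-\frac{itx}{p_j-it}\Big)^{-k_j}=Ee^{itx\Gamma(it)}. \tag{6}$$

The function $R(x,u)+cx$ is Pick in $u$. At $u=it$ it equals $\lambda(Ee^{it(xX+Y)}-1)/(it)$. By (3) it is bounded in $x$, locally uniformly in $u$. Since $X\ge0$, Lemma 4 applies. The Poisson integral $Q(v,u)$ is therefore holomorphic on $\mathbb H^2$. It has nonnegative imaginary part, obeys the same bounds, and satisfies
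$$Q(v,it)=\frac{\lambda}{it}\big(Ee^{it(vX+Y)}-1\big).$$
By (6),
$$(\mathcal K\psi)(t)=\frac{it}{c}\,EQ(\Gamma(it),it).$$
The function $u\mapsto EQ(\Gamma(u),u)$ is Pick, so $\mathcal K\psi\in\mathcal C$. ∎

### 4.3 Approximation by first passage

Deleting small jumps would destroy (iii), so we use a time change instead. The next lemma is a form of the nonlinear resolvent of a holomorphic vector field; compare [16].

**Lemma 7.** *Suppose $Z$ satisfies (iii) and has a nondegenerate Gaussian covariance matrix. For $c,x\in\mathbb R$ and $q\ge0$ there is a holomorphic $w:\mathbb H\to\mathbb H$ such that*
$$\kappa\big(it\,w(it),it\big)=q+ict\,(w(it)-x),\qquad t>0. \tag{7}$$

*Proof.* Apply Lemma 4 to $R(v,u)/(v+i)^2$. This extends $R$ holomorphically to $\mathbb H^2$, with $R(v,it)=\kappa(itv,it)/(it)$. For each $u$, the function $R(v,u)/(v+i)^2$ is bounded and continuous on $\overline{\mathbb H}$.

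Fix $u\in\mathbb H$ and put
$$D(v)=R(v,u)-c(v-x)-q/u .$$
By (B) and nondegeneracy, there is $\delta>0$ with $\operatorname{Im}D(v)\ge\delta(1+v^2)$ for all real $v$.

In the coordinate $\zeta=(v-i)/(v+i)$, the function $H(\zeta)=D(v)/(v+i)^2$ is bounded and holomorphic on the unit disc. On the unit circle, except at $\zeta=1$,
$$\operatorname{Im}\frac{H(\zeta)}\zeta=\frac{\operatorname{Im}D(v)}{1+v^2}\ge\delta .$$
Write
$$\frac{H(\zeta)}\zeta=f(\zeta)+\frac{H(0)}\zeta+\overline{H(0)}\,\zeta .$$
Then $f$ is bounded and holomorphic. The last two terms have a real sum on the unit circle. Hence $\operatorname{Im}f\ge\delta$ throughout the disc.

It follows that $\operatorname{Im}(H(\zeta)/\zeta)>0$ on $|\zeta|=r$ for all $r$ close to $1$. By the argument principle, $H$ has exactly one zero in the disc, and it is simple.

So $D$ has a unique zero $w(u)\in\mathbb H$. It depends holomorphically on $u$ by the implicit function theorem. At $u=it$, the equation $D(w)=0$ is (7). ∎

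**Proof of Proposition 3.**

*Step 1: reductions.* Adding $\varepsilon$ times an independent planar Brownian motion preserves (iii), and the resulting processes converge to $Z$ in the sense of $\Rightarrow$ as $\varepsilon\to0$. By Lemma 5 we may therefore assume that the Gaussian covariance matrix is nondegenerate.

For $0<\theta\le1$ let $P^\theta$ be the Esscher transform with density $e^{-\theta U_t-t\kappa(-\theta,0)}$ up to time $t$. Under $P^\theta$, $Z$ is a Lévy process with Lévy measure $e^{-\theta x}\nu(dx,dy)\le\nu(dx,dy)$, where $\nu$ is its original Lévy measure. In particular $E^\theta|U_1|<\infty$ and $E^\theta\log^+|Z_1|<\infty$.

The densities at time $1$ tend to $1$ as $\theta\downarrow0$, and they are bounded by $C(1+e^{-U_1})$. The case $\theta=1$ shows that $(1+e^{-U_1})\log^+|Z_1|$ is $P$-integrable. So the transformed processes converge to $Z$ in the sense of $\Rightarrow$.

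By Lemma 5 it now suffices to fix a small $\theta$, for which $Z$ is admissible under $P^\theta$, and to show that $V(Z)\in\mathcal T$ under $P^\theta$.

*Step 2: first passage.* Take an integer $n>E^\theta U_1$ so large that $q:=n\theta+\kappa(-\theta,0)>0$. For $\ell\ge0$ put
$$T_\ell=\inf\{r\ge0:U_r-nr\le-\ell\}.$$
Since $U$ has no negative jumps, $U_{T_\ell}-nT_\ell=-\ell$ on $\{T_\ell<\infty\}$. Optional stopping gives
$$E^\theta T_\ell\le\frac{\ell}{n-E^\theta U_1}. \tag{8}$$
By the strong Markov property, $\ell\mapsto(T_\ell,\eta_{T_\ell})$ has stationary independent increments under $P^\theta$.

Fix $x\in\mathbb R$ and $t>0$. Take $w$ from Lemma 7 with $c=n$, and put $z=it\,w(it)$, so that $\operatorname{Re}z<0$. By (7),
$$M_r=\exp\big(z(U_r-nr)+it(\eta_r+nxr)-qr\big)$$
is a martingale under the original measure $P$. For $r\le T_\ell$ we have $|M_r|\le e^{|z|\ell-qr}$. Optional stopping gives
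$$E\big[e^{it(nxT_\ell+\eta_{T_\ell})-qT_\ell};\,T_\ell<\infty\big]=e^{\ell z}.$$
The density of $P^\theta$ at time $T_\ell$ is $e^{\theta\ell-qT_\ell}$, and $T_\ell<\infty$ almost surely under $P^\theta$. Hence
$$E^\theta e^{it(nxT_\ell+\eta_{T_\ell})}=e^{\ell(\theta+it\,w(it))}=e^{\ell\,it\,r_x(it)},\qquad r_x(u):=w(u)+\frac\theta u. \tag{9}$$
Let $t\downarrow0$ and use (3). This shows that the measure representing $w$ has an atom of mass exactly $\theta$ at $0$. Adding $\theta/u$ removes that atom, so $r_x$ is Pick.

*Step 3: the approximants.* From now on we work under $P^\theta$. Let $\Lambda$ be an independent compound Poisson process with rate $n^3$ and exponential jumps of mean $n^{-2}$. Define
$$Z_s^n=\big(nT_{\Lambda_s}-ns,\ \eta_{T_{\Lambda_s}}\big).$$
Then $Z^n_s+(ns,0)$ is compound Poisson, and its first coordinate has nonnegative jumps.

By (9), the exponent of $xU_1^n+\eta_1^n$, divided by $u=it$, equals
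$$\frac{n^3}{u}\Big(\frac1{1-n^{-2}u\,r_x(u)}-1\Big)-nx=\frac{n}{1/r_x(u)-n^{-2}u}-nx .$$
This is a Pick function; if $r_x\equiv0$, the fraction is read as $0$. So $Z^n$ satisfies (iii).

*Step 4: $Z^n\Rightarrow Z$.* With $\tau_n=T_{\Lambda_1}$ we have
$$Z_1^n=Z_{\tau_n}+(\Lambda_1-n,0),\qquad E^\theta(\Lambda_1-n)^2=2/n .$$
The time $\tau_n$ is the first time that $r-U_r/n$ reaches $\Lambda_1/n$. So $\tau_n\to1$ in probability. Since $Z$ is almost surely continuous at time $1$, we get $Z_1^n\to Z_1$ in probability.

For uniform integrability put $N=\lceil\tau_n\rceil$ and $\Delta_j=\sup_{j-1\le r\le j}|Z_r-Z_{j-1}|$. By (8), $E^\theta N$ is bounded in $n$. By [18, Thm 25.18], $E^\theta\log^+\Delta_1<\infty$. For every $K>0$,
$$\log^+|Z_{\tau_n}|\le\log^+N+K+\sum_{j\le N}(\log^+\Delta_j-K)^+ .$$
The variables $\log^+N$ are uniformly integrable. By Wald's identity, the sum has mean $E^\theta N\cdot E^\theta(\log^+\Delta_1-K)^+$. This tends to $0$ as $K\to\infty$, uniformly in $n$. Thus $Z^n\Rightarrow Z$.

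By Lemma 5, $Z^n$ is admissible for large $n$ and $V(Z^n)\to V(Z)$ in law. By Lemma 6, $V(Z^n)\in\mathcal T$. Hence $V(Z)\in\mathcal T$. ∎

## 5. Theorem B: (ii) implies (iii)

The implication from (i) to (ii) is trivial, so this section completes the proof.

Fix $v\in\mathbb R$, and let $a\to\infty$ through values allowed by (ii). Put $W_a=V_{a,av}-v$, which is in $\mathcal T$.

*Step 1: $W_a\to0$ almost surely.* We have $d(e^{-\xi_t-at})=e^{-\xi_{t-}-at}(dU_t-a\,dt)$ and $e^{-\xi_t-at}\to0$. Hence
$$W_a=\int_{(0,\infty)}e^{-\xi_{t-}-at}\,d(vU_t+\eta_t).$$
Fix $a_0>-E\xi_1$, and let $I_t$ be this integral over $(0,t]$ with $a=a_0$. The path $I$ is bounded and right-continuous, with $I_0=0$. Integration by parts gives
$$W_a=(a-a_0)\int_0^\infty e^{-(a-a_0)t}I_t\,dt\longrightarrow0 .$$

*Step 2: the stationarity equation.* By [3, Thm 2.1], the law of $V_{a,av}$ is stationary for
$$dX_t=X_{t-}\,dU_t+d\eta_t-a(X_t-v)\,dt .$$
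For a Schwartz function $f$, let $\mathcal Af(x)$ be the generator of the Lévy process $xU+\eta$, applied to $f$ and evaluated at $x$.

The function $\mathcal Af$ is bounded and continuous. Indeed, the jumps of $Z$ of size greater than $1/2$ contribute at most $C\|f\|_\infty$. By Taylor's formula, the remaining terms are bounded by
$$C(1+x^2)\sup_{|y|\ge(|x|-1)/2}\big(|f'(y)|+|f''(y)|\big).$$
Continuity follows by dominated convergence.

Itô's formula, stationarity and Step 1 now give
$$a\,E[W_af'(v+W_a)]=E\,\mathcal Af(v+W_a)\longrightarrow\mathcal Af(v). \tag{10}$$

*Step 3: passage to the limit.* Take $f(x)=\int\chi(t)e^{it(x-v)}dt$ with $\chi\in C_c^\infty(0,\infty)$. Let $\varphi_a$ be the characteristic function of $W_a$, and let $g_a$ be its Pick function from (T). Then
$$E[W_af'(v+W_a)]=-\int(t\chi)'\varphi_a\,dt=\int\chi(t)\,it\,g_a(it)\varphi_a(t)\,dt .$$
Let $\Psi(t)=\log Ee^{it(vU_1+\eta_1)}$. Then (10) becomes
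$$\int\chi(t)\,it\,a g_a(it)\,\varphi_a(t)\,dt\longrightarrow\int\chi(t)\Psi(t)\,dt . \tag{11}$$
By Step 1, $\varphi_a\to1$ locally uniformly.

Suppose that $|ag_a(i)|\to\infty$ along a subsequence. Along a further subsequence, $g_a/|g_a(i)|$ converges to a Pick function $r$ with $|r(i)|=1$. Dividing (11) by $|ag_a(i)|$ gives $\int\chi(t)\,t\,r(it)\,dt=0$ for all $\chi$. This is a contradiction.

So $ag_a(i)$ is bounded, and a subsequence of $ag_a$ converges to a Pick function $r$. By (11), $\Psi(t)=it\,r(it)$ for $t>0$. By (B), $vU_1+\eta_1\in\mathcal B$. ∎

## References

1. O. E. Barndorff-Nielsen, M. Maejima, K. Sato, Some classes of multivariate infinitely divisible distributions admitting stochastic integral representations, *Bernoulli* 12 (2006).
2. A. Behme, L. Bondesson, A class of scale mixtures of gamma(k)-distributions that are generalized gamma convolutions, *Bernoulli* 23 (2017); arXiv:1507.04017.
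3. A. Behme, A. Lindner, R. Maller, Stationary solutions of the stochastic differential equation $dV_t=V_{t-}dU_t+dL_t$ with Lévy noise, *Stochastic Process. Appl.* 121 (2011).
4. A. Behme, M. Maejima, M. Matsui, N. Sakuma, Distributions of exponential integrals of independent increment processes related to generalized gamma convolutions, *Bernoulli* 18 (2012), 1172–1187.
5. J. Bertoin, A. Lindner, R. Maller, On continuity properties of the law of integrals of Lévy processes, *Séminaire de Probabilités XLI* (2008), 137–159.
6. L. Bondesson, *Generalized Gamma Convolutions and Related Classes of Distributions and Densities*, Springer, 1992.
7. L. Bondesson, A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables, *J. Theoret. Probab.* 28 (2015).
8. K. L. Chung, The strong law of large numbers, *Proc. Second Berkeley Symposium* (1951).
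9. K. B. Erickson, R. Maller, Generalised Ornstein–Uhlenbeck processes and the convergence of Lévy integrals, *Séminaire de Probabilités XXXVIII* (2005).
10. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
11. T. K. Kloster, A characterization and closure property of Thorin's class, arXiv:2611.01058.
12. C. Klüppelberg, A. Lindner, R. Maller, A continuous-time GARCH process driven by a Lévy process: stationarity and second-order behaviour, *J. Appl. Probab.* 41 (2004).
13. M. Kwaśnicki, Fluctuation theory for Lévy processes with completely monotone jumps, *Electron. J. Probab.* 24 (2019).
14. E. H. Lieb, A. D. Sokal, A general Lee–Yang theorem for one-component and multicomponent ferromagnets, *Comm. Math. Phys.* 80 (1981).
15. P. Mergny, Stability of the Markov–Krein transform under classical convolutions, arXiv:2610.18436.
16. S. Reich, D. Shoikhet, *Nonlinear Semigroups, Fixed Points, and Geometry of Domains in Banach Spaces*, Imperial College Press, 2005.
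17. L. C. G. Rogers, Wiener–Hopf factorization of diffusions and Lévy processes, *Proc. London Math. Soc.* 47 (1983).
18. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
19. M. Wang, S. Yin, Powers of generalized gamma convolutions, arXiv:2609.26558.
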